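\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\V{\mathcal{V}}
\def\W{\mathcal{W}}
\def\LL{\mathcal{L}}
\def\PP{\mathcal{P}}
\def\aa{\mathfrak{a}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[The $h$-invariant is not computable]{Rational linear spaces on cubic hypersurfaces and the uncomputability of the $h$-invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that no algorithm computes the Davenport--Lewis $h$-invariant, or slice rank, of a rational cubic form, even if the form is non-singular and an error by a factor less than $3/2$ is allowed. For non-singular forms of any degree $d\ge 4$ we obtain the factor $2$, which is best possible. The largest dimension of a rational linear space on the hypersurface cannot be approximated within any constant factor. These results follow from an unconditional reduction together with the recent negative solution of Hilbert's tenth problem over $\Q$.
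\end{abstract}

\section{Introduction}\label{sec.intro}

Let $G\in\Z[x_1,\dots,x_n]$ be a form of degree $d$ and let $F$ be a field of characteristic zero. We write $D_F(G)$ for the largest dimension of a subspace of $F^n$ on which $G$ vanishes, and put $h_F(G)=n-D_F(G)$. Thus $h_F(G)$ is the least number of linear forms over $F$ generating an ideal that contains $G$. It is called the \emph{slice rank} of $G$. For a cubic form $C$, the number $h_\Q(C)$ is the \emph{$h$-invariant} of Davenport and Lewis~\cite{DL}, in terms of which the hypotheses of the circle method for cubic equations are usually stated.

For quadratic forms, $D_\Q$ can be computed by the Hasse--Minkowski theorem. For cubic forms one has general lower bounds. Heath-Brown~\cite{HB} proved that $D_\Q(C)\ge1$ when $n\ge14$, and Bonolis, Browning, Glas and Wang~\cite{BBGW} recently reached the optimal range $n\ge10$. One also has $D_\Q(C)\gg\sqrt n$ for large $n$, see Dietmann--Wooley~\cite{DW}. Furthermore, Kazhdan and Polishchuk~\cite[Theorem A]{KP} showed that
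\[
h_{\overline\Q}(G)\le h_\Q(G)\le d\,h_{\overline\Q}(G).
\]
Elimination theory computes $h_{\overline\Q}(G)$, so the $h$-invariant can be determined within a factor $3$.

It is natural to ask whether it can be determined exactly. Bl\"aser, Ikenmeyer, Lysikov, Pandey and Schreyer~\cite{BILPS} proved that computing the slice rank of a $3$-tensor is NP-hard, and Brand, Kaski and Wang~\cite{BKW} proved the same for forms of degree at least $3$. The different notion of tensor rank is as hard to compute as it is to solve polynomial equations over the ground field, by work of Shitov~\cite{Sh} and Schaefer--\v Stefankovi\v c~\cite{SS}. As far as we know, the computability of the $h$-invariant has not been decided. Our main result answers the question in the negative. We say that an algorithm approximates a quantity \emph{within a factor $c$} if its output always lies between that quantity and $c$ times it.

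\begin{theorem}\label{thm.cubic}
Let $0<\varepsilon<1/6$. There is no algorithm which, given a non-singular cubic form $C\in\Z[x_1,\dots,x_n]$, distinguishes between the cases
\[
D_\Q(C)\ge\left(\tfrac13-\varepsilon\right)n\qquad\text{and}\qquad D_\Q(C)\le\varepsilon n.
\]
In particular, the $h$-invariant of non-singular cubic forms is not computable. It cannot be approximated within any factor $c<3/2$, and $D_\Q(C)$ cannot be approximated within any constant factor.
\end{theorem}

Here and below $n$ is part of the input. A non-singular form of degree at least $2$ always satisfies
\begin{equation}\label{eq.trivial}
n/2\le h_\Q(G)\le n,
\end{equation}
because $\sum_{i\le h}L_iG_i$ is singular at every common zero of the $L_i$ and $G_i$. Hence the factor $2$ is attained by returning $n$. For cubic forms we do not know where between $3/2$ and $2$ the threshold lies. In all higher degrees we can show that no algorithm improves on \eqref{eq.trivial}.

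\begin{theorem}\label{thm.higher}
Let $d\ge4$ and $0<\varepsilon<1/4$. There is no algorithm which, given a non-singular form $G\in\Z[x_1,\dots,x_n]$ of degree $d$, distinguishes between the cases
\[
D_\Q(G)\ge\left(\tfrac12-\varepsilon\right)n\qquad\text{and}\qquad D_\Q(G)\le\varepsilon n.
\]
In particular, the slice rank over $\Q$ of non-singular forms of degree $d$ can be approximated within a factor $c$ if and only if $c\ge2$.
\end{theorem}

Both theorems rely on the recent preprint~\cite{OA}, which proves that Hilbert's tenth problem over $\Q$ is undecidable. Our contribution is the following theorem, which is independent of that work. Throughout the paper we set
\[
e=3\quad\text{if } d=3,\qquad e=2\quad\text{if } d\ge4.
\]

\begin{theorem}\label{thm.reduction}
Given $d\ge3$, a rational number $\varepsilon>0$ and quadratic forms $q_1,\dots,q_t\in\Z[X_0,\dots,X_N]$ with $N\ge1$, one can compute a non-singular form $G\in\Z[x_1,\dots,x_n]$ of degree $d$ such that the following holds for every field $F$ of characteristic zero.
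\begin{enumerate}
\item If $q_1,\dots,q_t$ have a non-trivial common zero over $F$, then $D_F(G)\ge(1/e-\varepsilon)n$.
\item Otherwise $D_F(G)\le\varepsilon n$.
\end{enumerate}
\end{theorem}

For example, starting from an intersection of quadrics that violates the Hasse principle, one obtains a non-singular quartic form which vanishes on a space of dimension almost $n/2$ over every completion of $\Q$, but on no rational space of dimension greater than $\varepsilon n$.

The outline of the proof is borrowed from the theory of probabilistically checkable proofs. Recording a solution of quadratic equations through the values of all quadratic polynomials, and then testing linearity and multiplicativity, is due to Blum--Luby--Rubinfeld~\cite{BLR} and Arora et al.~\cite{ALMSS}. Meer~\cite{Me} gave a version over the reals. The passage from local tests to an independent set problem follows Feige et al.~\cite{FGLSS}, and the connection between slice rank and covering problems goes back to Sawin and Tao~\cite{ST}. Two features of our setting require new arguments. A linear space only records \emph{projective} values, so that spurious solutions at infinity have to be excluded. Moreover, the constant $1/e$ is obtained only if each test stores no more than $e$ homogeneous coordinates.

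\subsection*{Notation}
We write $[M]=\{1,\dots,M\}$ and use $|\cdot|$ for both cardinality and the maximum norm. The \emph{density} of a subset of a finite set is the proportion of elements that it contains. All fields have characteristic zero. We often use the Schwartz--Zippel bound: a non-zero polynomial of degree $\Delta$ in $r$ variables vanishes on a subset of $[M]^r$ of density at most $\Delta/M$.

\section{Deduction of Theorems \ref{thm.cubic} and \ref{thm.higher}}\label{sec.deduction}

By~\cite[Theorem 1.1]{OA}, there is no algorithm which decides whether a given polynomial $f$ with integer coefficients, in any number of variables, has a rational zero. We first pass to a homogeneous problem. The possibility of doing so is an observation of R.~M.~Robinson, see~\cite[Chapter 7]{Ma}.

By introducing new variables for monomials we replace $f=0$ with an equivalent system of equations of degree at most $2$ in variables $y_1,\dots,y_u$. We homogenise each of them to a quadratic form using a variable $y_0$, and add the two equations
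\[
z_1^2-2z_2^2=y_0^2,\qquad z_2^2=y_1^2+\dots+y_u^2+w_1^2+\dots+w_4^2.
\]
A rational solution with $y_0=0$ has $z_1=z_2=0$ and is therefore trivial. Hence any non-trivial rational solution yields a rational zero of $f$. Conversely, given a rational zero of $f$, take $y_0=1$ and choose a solution of the Pell equation with $z_2^2\ge y_1^2+\dots+y_u^2$. The four squares theorem then supplies $w_1,\dots,w_4$. It is thus undecidable whether finitely many quadratic forms have a non-trivial common rational zero.

The first assertions of Theorems~\ref{thm.cubic} and~\ref{thm.higher} now follow from Theorem~\ref{thm.reduction} with $F=\Q$. An algorithm approximating $h_\Q$ within a factor $c<e/(e-1)$ would return at most $c(1-1/e+\varepsilon)n$ in the first case and at least $(1-\varepsilon)n$ in the second. An algorithm approximating $D_\Q$ within any factor $c$ would return at least $(1/e-\varepsilon)n$ in the first case and at most $c\varepsilon n$ in the second. For small $\varepsilon$, either algorithm would distinguish the two cases. Together with \eqref{eq.trivial}, this proves the remaining assertions. \qed

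\section{Combinatorial Preliminaries}\label{sec.prelim}

We need three facts about dense subsets of a box $[M]^r$, where $r\ge2$. The first is the multidimensional Szemer\'edi theorem of Furstenberg and Katznelson~\cite{FK}.

\begin{lemma}\label{lem.pattern}
Let $\PP\subset\Z^r$ be finite and let $\delta>0$. If $M$ is sufficiently large, then every subset of $[M]^r$ of density at least $\delta$ contains $P_0+s\PP$ for some $P_0\in\Z^r$ and some integer $s\ge1$.
\end{lemma}

For each $M$ the conclusion can be tested by a finite search. A suitable $M$ above any given bound can therefore be computed.

The next lemma produces linear relations with a prescribed non-zero constant term. It will be used to exclude solutions at infinity.

\begin{lemma}\label{lem.plane}
Let $0<\delta\le1$, let $J>5^r/\delta$ be an integer and let $M\ge J^{r+1}$. Suppose that $A\subset[M]^r$ has density at least $\delta$ and that $Q\in[M]^r$. Then there are $P_1,P_2,P_3\in A$ and $\alpha_1,\alpha_2,\alpha_3\in\Q$ with
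\[
\alpha_1+\alpha_2+\alpha_3=0,\qquad \alpha_1P_1+\alpha_2P_2+\alpha_3P_3=Q.
\]
\end{lemma}

\begin{proof}
We first find a two-dimensional subspace $\Pi\subset\Q^r$ containing $Q$, and a set $S\subset\Pi\cap\Z^r$ of $JM$ points of norm at most $2M$. Let $Q_0$ be the primitive integer vector in the direction of $Q$.

Suppose that $|Q_0|\le J^r$. The first unit vector $u_1$ is not parallel to $Q_0$, and we take for $S$ the points $iQ_0+ju_1$ with $0\le i<J$ and $0\le j<M$.

Suppose instead that $|Q_0|\ge R$, where $R=J^r+1$. Applying the pigeonhole principle to the points $jQ_0/R$ modulo $\Z^r$, we find $0<j<R$ and $a\in\Z^r$ with $|a-jQ_0/R|\le1/J$. Every integer multiple of $Q_0$ has distance at least $|Q_0|/R\ge1$ from $jQ_0/R$. Since $Q_0$ is primitive, it follows that $a$ and $Q_0$ are linearly independent. We take for $S$ the points $ia-\lfloor ij/R\rfloor Q_0$ with $0\le i<JM$. These are distinct, and their norms are at most $i/J+|Q_0|\le2M$.

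Now $\sum_{z\in\Z^r}|A\cap(z+S)|=|A|\,|S|$, and at most $(5M)^r$ terms are non-zero. Hence some translate of $S$ contains at least $5^{-r}\delta JM>M$ points of $A$. A line contains at most $M$ points of $[M]^r$, so three of these points are not collinear. Their differences span $\Pi$, which contains $Q$.
\end{proof}

Finally we require a linearity test. We call a function $\phi\colon A\to F$ \emph{affine on lines} if its restriction to the points of $A$ on any line agrees with an affine function on that line.

\begin{lemma}\label{lem.affine}
Let $0<\delta\le1$, put $\delta'=\frac12\delta^{3^r}$ and let $M>(r+4)/\delta'$. Suppose that $A\subset[M]^r$ has density at least $\delta$ and that $\phi\colon A\to F$ is affine on lines. Then there are a $\Q$-linear map $\lambda\colon\Q^r\to F$, a constant $c\in F$ and a set $A'\subset A$ of density at least $\delta'$ in $[M]^r$ such that $\phi=\lambda+c$ on $A'$.
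\end{lemma}

\begin{proof}
To three points $p^{(0)},p^{(1)},p^{(2)}\in[M]^r$ we attach the grid of all points $(p_1^{(i_1)},\dots,p_r^{(i_r)})$ with $i_j\in\{0,1,2\}$. By $r$ applications of H\"older's inequality, the grid lies in $A$ for a proportion at least $2\delta'$ of all triples. A proportion at most $r/M<\delta'$ of the triples have $p_j^{(0)}=p_j^{(1)}$ for some $j$. We may therefore fix $p^{(0)}$ and $p^{(1)}$, differing in every coordinate, so that the grid lies in $A$ for all $p^{(2)}$ in a set $A'\subset A$ of density at least $\delta'$.

Let $\Phi$ be the polynomial of degree at most one in each variable that agrees with $\phi$ at the $2^r$ points with all $i_j\in\{0,1\}$. Both functions are affine on lines parallel to the axes. By induction on the number of indices with $i_j=2$, they agree on the whole grid whenever $p^{(2)}\in A'$. In particular $\phi=\Phi$ on $A'$.

Let $u_i$ and $u_j$ be distinct unit vectors. The box is covered by at most $2M^{r-1}$ lines in the direction $u_i+u_j$. Hence all but $4M^{r-1}$ points of $A'$ lie on such a line containing at least three points of $A'$. On this line $\partial_i\partial_j\Phi$ is constant, and it is the quadratic coefficient of the restriction of $\Phi$, which has degree at most two. It must vanish because $\phi$ is affine on lines. Thus $\partial_i\partial_j\Phi$ vanishes on a set of density at least $\delta'-4/M>r/M$, and so it is the zero polynomial. It follows that $\Phi$ has total degree at most one.
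\end{proof}

\section{A Dichotomy for Labellings}\label{sec.dichotomy}

A \emph{network} consists of a finite set $\V$ of vertices and, for each $(v_1,\dots,v_d)\in\V^d$, a vector space of $d$-linear forms $T\colon(\Q^e)^d\to\Q$, called the \emph{constraints} on that tuple. The vertices in a tuple need not be distinct. A \emph{labelling} of a subset $\W\subset\V$ over $F$ assigns a non-zero vector $\theta_v\in F^e$ to each $v\in\W$, in such a way that
\[
T(\theta_{v_1},\dots,\theta_{v_d})=0
\]
for every constraint $T$ on a tuple of vertices from $\W$. We write $\mu_F$ for the largest density of a subset of $\V$ that has a labelling over $F$.

\begin{proposition}\label{prop.network}
Given $d$ and $q_1,\dots,q_t$ as in Theorem~\ref{thm.reduction} and a rational number $0<\gamma<1$, one can compute a network with the following property for every field $F$. If the $q_j$ have a non-trivial common zero over $F$ then $\mu_F\ge1-\gamma$, and otherwise $\mu_F<\gamma$.
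\end{proposition}

\subsection{The construction}
We identify the integral quadratic forms in $X_0,\dots,X_N$ with $\Z^r$, where $r=\binom{N+2}{2}$, and write $\aa$ for the ideal of $\Q[X_0,\dots,X_N]$ generated by the $q_j$. Choose an integer $H>4(4/\gamma)^4$ and let $E$ be the set of linear forms with coefficients in $[H]$. Put
\[
\delta=2^{-|E|^2}\gamma/4,\qquad \delta'=\tfrac12\delta^{3^r},
\]
and
\[
\PP=\{0,q_1,\dots,q_t\}\cup\{\ell m,\ \ell(\ell+m),\ \ell^2-m^2,\ \ell(\ell-m)\colon \ell,m\in E\}.
\]
We compute an integer $M\ge1/\gamma$ for which Lemmas~\ref{lem.pattern} and~\ref{lem.plane} apply with density $\delta'$, and Lemma~\ref{lem.affine} applies with density $\delta$.

The vertices are the quadruples $v=(P,Q,\ell,m)$ with $P,Q\in[M]^r$ and $\ell,m\in E$. To each we attach the vector of quadratic forms
\[
f_v=(P,Q,\ell m)\quad\text{if } d=3,\qquad f_v=(P,Q)\quad\text{if } d\ge4.
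\]
The constraints on $(v_1,\dots,v_d)$ are all the $d$-linear forms $T$ with $T(f_{v_1},\dots,f_{v_d})\in\aa$. They can be found by linear algebra in degree $2d$.

Suppose that $b\in F^{N+1}$ is a non-trivial common zero of the $q_j$. The vertices with $Q(b)\ne0$ have density at least $1-1/M$, and $\theta_v=f_v(b)$ is a labelling of them. This proves the first assertion of Proposition~\ref{prop.network}.

For the rest of this section we assume that a set of density at least $\gamma$ carries a labelling over $F$, and we construct a common zero. We shall repeatedly use the following principle: if $T$ is a rational $j$-linear form with $1\le j\le d$, and $v_1,\dots,v_j$ are labelled, then
\begin{equation}\label{eq.transfer}
T(f_{v_1},\dots,f_{v_j})\in\aa\quad\Longrightarrow\quad T(\theta_{v_1},\dots,\theta_{v_j})=0.
\end{equation}
To see this, fill the remaining $d-j$ places with $v_1$, and in each of them multiply by a coordinate function that is non-zero at $\theta_{v_1}$. We write $x,y,z$ for the arguments of $T$.

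\subsection{Labels at infinity}
We claim that the labelled vertices with $\theta_{v,2}=0$ have density less than $\gamma/2$.

First consider those with $\theta_{v,1}\ne0$. Fix $P,\ell,m$, and suppose that such vertices occur for a set of $Q$ of density at least $\delta'$. By Lemma~\ref{lem.plane}, three of these forms satisfy a relation $\alpha_1Q_1+\alpha_2Q_2+\alpha_3Q_3=P$. The trilinear form
\[
\alpha_1x_2y_1z_1+\alpha_2x_1y_2z_1+\alpha_3x_1y_1z_2-x_1y_1z_1
\]
then vanishes at the three vectors $f_v$ but not at their labels, contrary to \eqref{eq.transfer}.

Next consider those with $\theta_{v,1}=\theta_{v,2}=0$, which can occur only for $d=3$. Fix $Q,\ell,m$, and suppose that such vertices occur for a set of $P$ of density at least $\delta'$. By Lemma~\ref{lem.pattern} this set contains forms $P$ and $P+s\ell m$ with $s\ge1$. The bilinear form $x_3y_1-x_1y_3-sx_3y_3$ vanishes at the two vectors $f_v$ but not at their labels, which is again impossible.

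Since $2\delta'<\gamma/2$, the claim follows. We discard these vertices and rescale the remaining labels so that $\theta_{v,2}=1$.

\subsection{A linear functional}
Fix $Q$ such that $(P,Q,\ell,m)$ is labelled for a proportion at least $\gamma/2$ of the triples $(P,\ell,m)$. For a proportion at least $\gamma/4$ of the forms $P$, the corresponding pairs $(\ell,m)$ have density at least $\gamma/4$ in $E^2$. By the pigeonhole principle we obtain $Z\subset E^2$ of density at least $\gamma/4$ and $A\subset[M]^r$ of density at least $\delta$, such that $(P,Q,\ell,m)$ is labelled whenever $P\in A$ and $(\ell,m)\in Z$. From now on we use only these vertices.

Applying \eqref{eq.transfer} to $x_1y_2-x_2y_1$ shows that $\theta_{v,1}$ depends only on $P$. We denote it by $\phi(P)$. For $P_1,P_2,P_3\in A$ and rational numbers $\alpha_0,\dots,\alpha_3$, the trilinear form
\[
\alpha_1x_1y_2z_2+\alpha_2x_2y_1z_2+\alpha_3x_2y_2z_1-\alpha_0x_2y_2z_2
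\]
yields the implication
\begin{equation}\label{eq.linear}
\sum_{i=1}^3\alpha_iP_i-\alpha_0Q\in\aa\quad\Longrightarrow\quad\sum_{i=1}^3\alpha_i\phi(P_i)=\alpha_0.
\end{equation}
In particular $\phi$ is affine on lines. By Lemma~\ref{lem.affine} we have $\phi=\lambda+c$ on a set $A'\subset A$ of density at least $\delta'$, where $\lambda$ is linear. Lemma~\ref{lem.plane}, applied to $A'$ and combined with \eqref{eq.linear}, gives $\lambda(Q)=1$.

By Lemma~\ref{lem.pattern} we may fix $P_0$ and $s\ge1$ with $P_0+s\PP\subset A'$. Since $(P_0+sq_j)-P_0\in\aa$, another application of \eqref{eq.linear} gives $\lambda(q_j)=0$. We have thus shown that
\begin{equation}\label{eq.lambda}
\lambda\ne0,\qquad\lambda(q_1)=\dots=\lambda(q_t)=0.
\end{equation}

\subsection{Multiplicativity}
Define a symmetric bilinear form on linear forms by $\beta(\ell,m)=\lambda(\ell m)$, and extend it $F$-bilinearly. We show that $\beta$ has rank at most one.

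Suppose first that $d\ge4$. Given $\ell,m\in E$, put
\[
a_0=0,\qquad a_1=\ell(\ell+m),\qquad a_2=\ell^2-m^2,\qquad a_3=\ell(\ell-m).
\]
The quadratic form
\[
\Psi(w_0,w_1,w_2,w_3)=(w_0+w_2)(w_1+w_3)-2w_0w_2-2w_1w_3
\]
vanishes at $(a_0,a_1,a_2,a_3)$, and it is unchanged when the same quantity is added to all four variables. It therefore vanishes at the four forms $P_0+sa_i\in A'$. Moreover $\Psi$ has degree one in each variable, so homogenising each variable separately produces a quadrilinear form on $(\Q^2)^4$. By \eqref{eq.transfer}, $\Psi$ vanishes at the four values $\phi(P_0+sa_i)=\phi(P_0)+s\lambda(a_i)$. Hence
\[
\lambda(a_2)\bigl(\lambda(a_1)+\lambda(a_3)\bigr)=2\lambda(a_1)\lambda(a_3),
\]
which simplifies to $\beta(\ell,\ell)\beta(m,m)=\beta(\ell,m)^2$. This equation of degree $4$ holds on all of $E^2$, and hence identically because $H>4$. On diagonalising $\beta$ we see that its rank is at most one.

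Now let $d=3$. Applying \eqref{eq.transfer} to $x_3y_2-x_2y_3$ shows that $\theta_{v,3}$ does not depend on $P$. For $(\ell,m)\in Z$, the form $x_2y_1-x_1y_2-sx_3y_2$ vanishes at the vectors attached to $(P_0,Q,\ell,m)$ and $(P_0+s\ell m,Q,\ell,m)$. This gives $\theta_{v,3}=\lambda(\ell m)$. Suppose next that $(\ell,m)$, $(\ell',m')$ and $(\ell,m')$ lie in $Z$, and consider the three vertices
\[
(P_0,Q,\ell,m),\qquad(P_0+s\ell'm,Q,\ell',m'),\qquad(P_0,Q,\ell,m').
\]
The trilinear form $sx_3y_3z_2-(x_2y_1-x_1y_2)z_3$ vanishes at their vectors $f_v$. Evaluating it at their labels, we obtain
\begin{equation}\label{eq.minor}
\beta(\ell,m)\beta(\ell',m')=\beta(\ell',m)\beta(\ell,m').
\end{equation}
By two applications of Cauchy's inequality, $\{\ell,\ell'\}\times\{m,m'\}\subset Z$ for a proportion at least $(\gamma/4)^4>4/H$ of the quadruples in $E^4$. Thus \eqref{eq.minor} holds identically, and again $\beta$ has rank at most one.

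In both cases \eqref{eq.lambda} shows that the rank is exactly one. There are therefore $\kappa\in F^\times$ and a non-zero $b\in F^{N+1}$ with $\lambda(q)=\kappa q(b)$ for all quadratic forms $q$. By \eqref{eq.lambda}, $b$ is a common zero of the $q_j$. This completes the proof of Proposition~\ref{prop.network}. \qed

\section{Passing to a Single Form}\label{sec.single}

It remains to turn a network into one non-singular form.

\begin{proposition}\label{prop.form}
Given a network and a rational number $\eta>0$, one can compute a non-singular form $G\in\Z[x_1,\dots,x_n]$ of degree $d$ such that for every field $F$ we have
\[
\left|\frac{D_F(G)}{n}-\frac{\mu_F}{e}\right|\le\eta.
\]
\end{proposition}

Put $\nu=|\V|$ and let $k\ge2$ be a large integer. Implied constants in this section are effective and depend only on $\nu$ and $d$. For each vertex $v$ we take an $e\times k$ matrix of variables $x_v$, with columns $x_{v,1},\dots,x_{v,k}$. We add variables $y_1,\dots,y_{2\nu}$, so that $n=(ek+2)\nu$. Let $\LL$ be the rational vector space spanned by
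\begin{enumerate}
\item[(a)] the $2\times2$ minors of the matrices $x_v$, multiplied by all monomials of degree $d-2$;
\item[(b)] the forms $T(x_{v_1,a_1},\dots,x_{v_d,a_d})$, where $T$ is a constraint on $(v_1,\dots,v_d)$ and $a_1,\dots,a_d\in[k]$;
\item[(c)] the variables $y_j$, multiplied by all monomials of degree $d-1$.
\end{enumerate}
Given a labelling of $\W$ over $F$, every form in $\LL$ vanishes on the subspace where $y=0$, where $x_v=0$ for $v\notin\W$, and where all columns of $x_v$ are multiples of $\theta_v$ for $v\in\W$. Consequently
\begin{equation}\label{eq.lower}
D_F(G)\ge k\nu\mu_F\qquad\text{for all } G\in\LL.
\end{equation}

\subsection{Choice of the form}
For a subspace $U\subset F^n$, let $\rho(U)$ be the dimension of the $F$-span of the restrictions to $U$ of the forms in $\LL$. This is a lower semicontinuous function on each Grassmannian, and it does not change under extension of $F$.

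\begin{lemma}\label{lem.generic}
One can compute a non-singular $G\in\LL$ with integer coefficients such that $\rho(U)\le n^2$ for every subspace $U$, over any field, on which $G$ vanishes.
\end{lemma}

\begin{proof}
We show that both properties hold over $\overline\Q$ for all $G$ in a non-empty Zariski open subset of $\LL$.

The Grassmannians of $\overline\Q{}^n$ have dimension at most $n^2$, and vanishing on $U$ imposes $\rho(U)$ independent linear conditions on $G$. The pairs $(U,G)$ with $\rho(U)>n^2$ and $G|_U=0$ therefore form a variety of dimension less than $\dim\LL$. This gives the second property.

By Bertini's theorem, a general $G$ is non-singular outside the base locus of $\LL$. In view of (a) and (c), at a point of the base locus we have $y=0$ and every $x_v$ has rank at most one. For non-empty $\W\subset\V$, let $\Sigma_\W$ be the set of points with these two properties at which $x_v\ne0$ precisely for $v\in\W$. It is a cone of dimension $(k+e-1)|\W|$.

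Fix a point of $\Sigma_\W$ and a coordinate $z$ that is non-zero there. At a matrix of rank one, the gradients of the $2\times2$ minors span a space of dimension $(e-1)(k-1)$. By considering these minors multiplied by $z^{d-2}$, and the forms $z^{d-1}y_j$, we see that $\nabla G=0$ at our point imposes at least
\[
(e-1)(k-1)|\W|+2\nu\ge(k+e-1)|\W|
\]
independent linear conditions on $G$. This exceeds the dimension of the projectivisation of $\Sigma_\W$. Hence a general $G$ has no singular point on any $\Sigma_\W$.

Both properties are first-order statements about the coefficients of $G$ in an algebraically closed field. They can therefore be tested by an algorithm, and they pass from $\overline\Q$ to every algebraically closed field of characteristic zero. A search through the integral forms in $\LL$ finds a suitable $G$.
\end{proof}

\subsection{Subspaces imposing few conditions}

\begin{lemma}\label{lem.upper}
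Suppose that $k$ exceeds an effective bound depending only on $\nu$ and $d$. If $U\subset F^n$ satisfies $\rho(U)\le n^2$, then
\[
\dim U\le k\nu\mu_F+O(k^{3/4}).
\]
\end{lemma}

\begin{proof}
We refer to the columns $x_{v,a}$ and the variables $y_j$ as \emph{blocks}. The space $\LL$ is spanned by forms that are homogeneous in each block. Hence $\rho$ is invariant under the torus that scales the blocks independently. Take the limit of $U$ in the Grassmannian under each one-parameter factor of this torus in turn. The result is a subspace of the same dimension which is defined over $F$ and fixed by the torus, and by semicontinuity $\rho$ has not increased. We may therefore assume that $U$ is the direct sum of its intersections with the blocks. Write $U_{v,a}\subset F^e$ for the summand belonging to $x_{v,a}$. Forms of different multidegrees that are non-zero on $U$ now have linearly independent restrictions to $U$.

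We may also assume that $\dim U\ge k^{3/4}$, so that at least $k^{3/4}/3$ summands are non-zero. Call a pair of distinct columns $a,b$ of the same matrix $x_v$ \emph{bad} if $U_{v,a}$ and $U_{v,b}$ are both non-zero and are not one and the same line. For each bad pair, some minor of these two columns is non-zero on $U$. Multiply it by a non-zero coordinate from any non-zero summand, and by $z^{d-3}$ for one fixed coordinate $z$ that is non-zero on $U$. The resulting forms are of type (a) and non-zero on $U$, and each multidegree arises from at most three choices of pair and summand. If there are $B$ bad pairs in total, it follows that $Bk^{3/4}/9\le n^2$. Thus $B\ll k^{5/4}$.

Let $n_v$ be the number of non-zero spaces among $U_{v,1},\dots,U_{v,k}$, and let $s_v$ be the largest number of them that are equal to a common line. Each non-zero column of $x_v$ belongs to at least $n_v-s_v-1$ bad pairs. Hence $n_v(n_v-s_v-1)\le2B$, and so
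\begin{equation}\label{eq.stray}
n_v-s_v\ll k^{5/8}.
\end{equation}

Let $\W$ be the set of vertices with $s_v\ge k^{3/4}$. For $v\in\W$, let $\theta_v$ span a line that occurs $s_v$ times. We claim that this is a labelling. Otherwise $T(\theta_{v_1},\dots,\theta_{v_d})\ne0$ for some constraint on vertices in $\W$. The corresponding form of type (b) is then non-zero on $U$ for at least $k^{3d/4}$ choices of $(a_1,\dots,a_d)$, and each multidegree occurs at most $d!$ times. This gives
\[
k^{3d/4}/d!\le\rho(U)\le n^2\ll k^2,
\]
which is false for large $k$ because $d\ge3$.

Therefore $|\W|\le\nu\mu_F$. Using \eqref{eq.stray}, we conclude that
\[
\dim U\le2\nu+\sum_{v\in\V}\bigl(s_v+e(n_v-s_v)\bigr)\le k\nu\mu_F+O(k^{3/4}).\qedhere
\]
\end{proof}

For the form $G$ of Lemma~\ref{lem.generic}, the bound \eqref{eq.lower} and Lemma~\ref{lem.upper} give $D_F(G)=k\nu\mu_F+O(k^{3/4})$, uniformly in $F$. Since $n=(ek+2)\nu$, Proposition~\ref{prop.form} follows on choosing $k$ large enough. \qed

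\subsection{Proof of Theorem \ref{thm.reduction}}
We may assume that $\varepsilon<1$. Apply Proposition~\ref{prop.network} with $\gamma=\varepsilon/2$, and then apply Proposition~\ref{prop.form} to the resulting network with $\eta=\varepsilon/2$. If the $q_j$ have a non-trivial common zero over $F$, then
\[
D_F(G)/n\ge(1-\gamma)/e-\eta\ge1/e-\varepsilon.
\]
Otherwise $D_F(G)/n\le\gamma/e+\eta\le\varepsilon$. \qed

\begin{thebibliography}{99}

\bibitem{ALMSS} S. Arora, C. Lund, R. Motwani, M. Sudan and M. Szegedy, \emph{Proof verification and the hardness of approximation problems}, J. ACM \textbf{45} (1998), 501--555.

\bibitem{BILPS} M. Bl\"aser, C. Ikenmeyer, V. Lysikov, A. Pandey and F.-O. Schreyer, \emph{Variety membership testing, algebraic natural proofs, and geometric complexity theory}, arXiv:1911.02534.

\bibitem{BLR} M. Blum, M. Luby and R. Rubinfeld, \emph{Self-testing/correcting with applications to numerical problems}, J. Comput. System Sci. \textbf{47} (1993), 549--595.

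\bibitem{BBGW} D. Bonolis, T. Browning, J. Glas and V. Y. Wang, \emph{The Artin--Davenport conjecture on cubic forms}, arXiv:2610.08226.

\bibitem{BKW} C. Brand, P. Kaski and J. Wang, \emph{Partition rank and algebraic circuit lower bounds}, arXiv:2607.02241.

\bibitem{DL} H. Davenport and D. J. Lewis, \emph{Non-homogeneous cubic equations}, J. London Math. Soc. \textbf{39} (1964), 657--671.

\bibitem{DW} R. Dietmann and T. D. Wooley, \emph{Pairs of cubic forms in many variables}, Acta Arith. \textbf{110} (2003), 125--140.

\bibitem{FGLSS} U. Feige, S. Goldwasser, L. Lov\'asz, S. Safra and M. Szegedy, \emph{Interactive proofs and the hardness of approximating cliques}, J. ACM \textbf{43} (1996), 268--292.

\bibitem{FK} H. Furstenberg and Y. Katznelson, \emph{An ergodic Szemer\'edi theorem for commuting transformations}, J. Analyse Math. \textbf{34} (1978), 275--291.

\bibitem{HB} D. R. Heath-Brown, \emph{Cubic forms in 14 variables}, Invent. Math. \textbf{170} (2007), 199--230.

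\bibitem{KP} D. Kazhdan and A. Polishchuk, \emph{Linear subspaces of minimal codimension in hypersurfaces}, arXiv:2107.08080.

\bibitem{Ma} Yu. V. Matiyasevich, \emph{Hilbert's tenth problem}, MIT Press, 1993.

\bibitem{Me} K. Meer, \emph{Transparent long proofs: a first PCP theorem for $\mathrm{NP}_{\mathbb R}$}, Found. Comput. Math. \textbf{5} (2005), 231--255.

\bibitem{OA} OpenAI, \emph{Hilbert's tenth problem over the rational numbers}, preprint, 24 September 2026, \url{https://github.com/openai/math}.

\bibitem{ST} W. Sawin and T. Tao, \emph{Notes on the ``slice rank'' of tensors}, blog post, 2016.

\bibitem{SS} M. Schaefer and D. \v Stefankovi\v c, \emph{The complexity of tensor rank}, arXiv:1612.04338.

\bibitem{Sh} Y. Shitov, \emph{How hard is the tensor rank?}, arXiv:1611.01559.

\end{thebibliography}
\end{document}
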